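\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\one{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Prescribing Transience on the Full Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs formed by the pressure function and the set of transient parameters of a continuous potential on a full shift. The two are independent: whatever the pressure, the transient set can be any co-analytic set not containing zero, and it can be prescribed without changing any equilibrium state. In the weak cohomology class of a non-degenerate H\"older potential we also determine all partitions of the line into positive recurrent, null recurrent and transient parameters.
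\end{abstract}

\maketitle

\section{Introduction}

A family of potentials $\{t\phi:t\in\R\}$ can change its character in two ways as $t$ varies. The pressure $P(t\phi)$ may fail to be real analytic, which is called a phase transition. Or the conservative conformal measures may disappear, so that a recurrent potential becomes transient. In the standard examples the two changes happen together. Iommi and Todd \cite{IT} defined transience for general systems and asked how it is related to the shape of the pressure. They built continuous potentials on the full shift on three symbols for which the pressure is constant on a bounded interval, and $t\phi$ is transient exactly in the interior of that interval.

The possible pressure functions on a full shift have since been found, by Kucherenko and Quas \cite{KQ} on a half-line and by Hou, Lin and Tian \cite{HLT} on the whole line. Those results concern invariant measures and do not address recurrence. The purpose of this paper is to solve the joint problem. We prove in Theorem~\ref{thm:main} that a pressure function $p$ and a set $T\subset\R$ come from the same continuous potential, with $T$ as its set of transient parameters, if and only if $T$ is co-analytic and $0\notin T$. In particular every Borel subset of $\R\setminus\{0\}$ occurs together with every pressure function.

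This follows from a stronger statement, Theorem~\ref{thm:class}. The transient set of any continuous potential can be changed to any such $T$ by an arbitrarily small perturbation whose integral against every invariant measure is zero. The same construction controls positive recurrence where the pressure is strictly convex. Starting from a H\"older potential, it gives a complete description of all three modes of recurrence (Corollary~\ref{cor:holder}).

\section{Recurrent and transient parameters}\label{sec:def}

Fix $d\ge2$. Let $\sigma$ be the shift on $\Sigma=\{1,\dots,d\}^{\N_0}$, let $\M_\sigma$ be the set of its invariant Borel probability measures, and let $\mu_0$ be the uniform Bernoulli measure. A \emph{potential} is an element of $C(\Sigma)$, and $\|\cdot\|$ is the supremum norm. We write $S_n\psi=\sum_{j<n}\psi\circ\sigma^j$ and $\partial v=v-v\circ\sigma$. The \emph{pressure} and the \emph{transfer operator} of $\psi$ are
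\[
P(\psi)=\sup_{\mu\in\M_\sigma}\Big(h(\mu)+\int\psi\,d\mu\Big),\qquad
(L_\psi g)(x)=\sum_{\sigma y=x}e^{\psi(y)}g(y),
\]
and the \emph{pressure function} of $\phi$ is $p_\phi(t)=P(t\phi)$.

A finite non-zero Borel measure $m$ is \emph{$\psi$-conformal} if $L_\psi^*m=m$. In that case
\begin{equation}\label{eq:dual}
\int g_1\cdot(g_2\circ\sigma^n)\,dm=\int (L_\psi^ng_1)\,g_2\,dm
\end{equation}
for all Borel functions $g_1,g_2\ge0$, and images and preimages of null sets are null. It is a standard consequence of the Schauder--Tychonoff theorem that every potential $\psi$ has a $(\psi-P(\psi))$-conformal measure. A Borel set $W$ is \emph{wandering} if the sets $\sigma^{-n}W$, $n\ge0$, are pairwise disjoint. The measure $m$ is \emph{conservative} if all wandering sets are null, and \emph{totally dissipative} if it is carried by a countable union of wandering sets.

\begin{defi}[\cite{IT}]
A potential $\psi$ is \emph{recurrent} if it has a conservative $(\psi-P(\psi))$-conformal measure, and \emph{transient} otherwise. A recurrent potential is \emph{positive recurrent} if some such measure $m$ admits $\mu\in\M_\sigma$ with $\mu\ll m$, and \emph{null recurrent} otherwise. We write $\Rec(\phi)$, $\Pos(\phi)$ and $\Tr(\phi)$ for the sets of $t\in\R$ at which $t\phi$ is recurrent, positive recurrent and transient.
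\end{defi}

\begin{rem}
In \cite{IT} the measure must also be weakly expanding. This is automatic here, since $\sigma^n$ maps each $n$-cylinder bijectively onto $\Sigma$.
\end{rem}

\begin{defi}
Two potentials are \emph{weakly cohomologous} if they have the same integral against every $\mu\in\M_\sigma$.
\end{defi}

Weakly cohomologous potentials have the same pressure function, and the same equilibrium states at every $t$.

When $\phi$ is fixed we put $p=p_\phi$, and for any potential $\chi$ we put $L_{t,\chi}=L_{t\chi-p(t)}$. A $(t\chi-p(t))$-conformal measure is then called \emph{$(t,\chi)$-conformal}. For $v,\xi\in C(\Sigma)$ and $g\ge0$,
\begin{equation}\label{eq:conj}
L^n_{t,\chi+\partial v}g=e^{-tv}L^n_{t,\chi}(e^{tv}g),\qquad
L^n_{t,\chi+\xi}g=e^{\pm n|t|\|\xi\|}L^n_{t,\chi}g,
\end{equation}
where $A=e^{\pm B}A'$ means $e^{-B}A'\le A\le e^BA'$. In particular, $m$ is $(t,\chi)$-conformal if and only if $e^{tv}m$ is $(t,\chi+\partial v)$-conformal.

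Let $\Delta_n(\chi)$ be the sum over $1\le j\le n$ of the largest oscillation of $\chi$ on a $j$-cylinder. This sequence is non-decreasing, is $o(n)$, and bounds the oscillation of $S_n\chi$ on $n$-cylinders. If $\chi$ is weakly cohomologous to $\phi$, then $L^n_{t,\chi}1$ has integral $1$ against a $(t,\chi)$-conformal probability measure. Hence
\begin{equation}\label{eq:subexp}
L^n_{t,\chi}1=e^{\pm|t|\Delta_n(\chi)}.
\end{equation}

To avoid confusion with real analytic functions, we refer to the analytic sets of descriptive set theory as \emph{Suslin sets}. Their complements are the \emph{co-analytic} sets. Continuous images of Borel subsets of Polish spaces are Suslin. Every Suslin subset of $\R$ is the projection of a $G_\delta$ subset of $\R\times\{0,1\}^\N$. Borel sets are both Suslin and co-analytic, and there are Suslin sets which are not Borel. See \cite[Section 14]{Kec}.

We will answer the following questions.
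\begin{itemize}
\item Which sets are of the form $\Tr(\phi)$, and how does $p_\phi$ restrict them?
\item Does a dissipative conformal measure at $t_0$ carry information about a phase transition at $t_0$? This is asked in \cite[Section 2]{IT}.
\item Can recurrence be detected from the equilibrium states?
\end{itemize}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:pressure} reviews earlier examples and the description of pressure functions.
\item Section~\ref{sec:restr} gives necessary conditions on $\Rec(\phi)$ and $\Pos(\phi)$.
\item Section~\ref{sec:main} states the main results and shows that these conditions are sufficient.
\end{itemize}

\section{Pressure functions on symbolic spaces}\label{sec:pressure}

\subsection{H\"older potentials}\label{ssec:holder}
If $\phi$ is H\"older, then $t\phi$ has a unique equilibrium state $\mu_t$. It is ergodic, depends continuously on $t$ in the weak$^*$ topology, and is equivalent to a $(t,\phi)$-conformal measure. Thus $\Pos(\phi)=\R$. The function $p_\phi$ is real analytic, and it is strictly convex unless $\phi$ is cohomologous to a constant. See \cite{Bow,PP}.

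\subsection{Renewal examples}
Hofbauer \cite{Hof} showed that continuous potentials can have phase transitions. In his examples the pressure becomes constant after a critical parameter, and the potential becomes transient. For regular potentials on countable Markov shifts, Sarig characterised the modes of recurrence \cite{Sar1} and linked changes of mode to non-analyticity of the pressure \cite{Sar2}. He also showed that a family can return from transience to recurrence. In the same setting Cyr and Sarig \cite{CS} characterised transience by the behaviour of the pressure under local perturbations.

The examples of Iommi and Todd \cite[Theorem 6.1]{IT} show this return to recurrence explicitly on a compact shift. Their transient sets have the form $(1,\infty)$ or $(1,t_1)$, and the pressure is constant there. As in Hofbauer's examples, recurrence is decided by a single series attached to a first return map.

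\subsection{Prescribed pressure}
Leplaideur \cite{Lep} found a phase transition after which the pressure remains strictly convex, and Kucherenko, Quas and Wolf \cite{KQW} placed phase transitions along a prescribed sequence. Kucherenko and Quas \cite{KQ} then described all pressure functions on half-lines $(\alpha,\infty)$ with $\alpha>0$. The answer on the whole line is as follows.

\begin{defi}
A function $p:\R\to\R$ is \emph{admissible} if it is convex, $p(0)=\log d$, it is differentiable at $0$, and each supporting line of its graph has a non-negative intercept with the vertical axis.
\end{defi}

\begin{teo}[Hou, Lin and Tian \cite{HLT}]\label{thm:HLT}
A function is of the form $p_\phi$ with $\phi\in C(\Sigma)$ if and only if it is admissible.
\end{teo}

For completeness we recall their argument in the case we need.

\begin{proof}
Every slope of $p_\phi$ equals $\int\phi\,d\mu$ for some $\mu\in\M_\sigma$, and $p_\phi(t)\ge t\int\phi\,d\mu$. So the intercepts are non-negative. Differentiability at $0$ follows from upper semicontinuity of the entropy and uniqueness of the measure of maximal entropy. The other conditions are clear.

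Conversely, let $p$ be admissible. The closure $I$ of its set of slopes is a compact interval. On $I$, the function $H(\alpha)=\inf_t(p(t)-t\alpha)$ is concave, continuous and non-negative, and it takes its maximum $\log d$ only at $p'(0)$. Choose a continuous injective family of Bernoulli measures $\nu_\alpha$ with $h(\nu_\alpha)=H(\alpha)$, favouring the symbol $1$ when $\alpha>p'(0)$ and the symbol $2$ when $\alpha<p'(0)$. Their mixtures form a closed face of the simplex $\M_\sigma$.

The set-valued map $\mu\mapsto\{\alpha\in I:H(\alpha)\ge h(\mu)\}$ is lower semicontinuous and has non-empty closed values and a convex graph. On the face it has the continuous affine selection $\int\nu_\alpha\,d\lambda(\alpha)\mapsto\int\alpha\,d\lambda(\alpha)$. Lazar's theorem \cite[Theorem 3.1 and Corollary 3.4]{Laz} states that, for such a map on a Choquet simplex, a continuous affine selection on a closed face extends to one on the simplex. Every continuous affine function on $\M_\sigma$ is of the form $\mu\mapsto\int\phi\,d\mu$ with $\phi\in C(\Sigma)$ \cite[Proposition 6]{Ph}. The resulting $\phi$ satisfies $p_\phi(t)=\max_{\alpha\in I}(H(\alpha)+t\alpha)=p(t)$.
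\end{proof}

\section{Restrictions on recurrence}\label{sec:restr}

We begin with a classical criterion, see \cite[Chapter 1]{Aar}.

\begin{lema}\label{lem:cons}
A $\psi$-conformal measure $m$ is conservative if and only if $\sum_{n\ge0}L_\psi^n1=\infty$ almost everywhere.
\end{lema}

\begin{proof}
By \eqref{eq:dual}, $\int_W\sum_nL_\psi^n1\,dm=\sum_nm(\sigma^{-n}W)$. The right hand side is finite if $W$ is wandering, which gives one implication. Conversely, suppose that the series is bounded on a set $W$ of positive measure. Then almost every point visits $W$ only finitely often. So $W$ is covered, up to a null set, by the preimages of the wandering set of points of $W$ which never return to $W$. That set therefore has positive measure.
\end{proof}

\begin{prop}\label{prop:suslin}
For every potential $\phi$, the set $\Rec(\phi)$ is Suslin and $0\in\Pos(\phi)$.
\end{prop}

\begin{proof}
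The measure $\mu_0$ is $(0,\phi)$-conformal and invariant, so $0\in\Pos(\phi)$. The pairs $(t,m)$ in which $m$ is a $(t,\phi)$-conformal probability measure form a closed set, for the weak$^*$ topology in $m$. On it, the functions
\[
(t,m)\mapsto\int\Big(\sum_{j=0}^nL^j_{t,\phi}1\Big)^{-1}dm
\]
are continuous and decrease with $n$. By Lemma~\ref{lem:cons}, $m$ is conservative exactly when they tend to $0$. This is a $G_\delta$ condition, so $\Rec(\phi)$ is the projection of a $G_\delta$ set.
\end{proof}

\begin{prop}\label{prop:fsigma}
If $\phi$ is weakly cohomologous to a H\"older potential, then $\Pos(\phi)$ is $\sigma$-compact.
\end{prop}

\begin{proof}
The potential $t\phi$ has a unique equilibrium state $\mu_t$, that of the H\"older potential. We claim that $t\in\Pos(\phi)$ if and only if some $(t,\phi)$-conformal measure $m$ is not singular with respect to $\mu_t$.

Suppose that $\mu\in\M_\sigma$ and $\mu\ll m$. If $[x]_n$ is the $n$-cylinder containing $x$, then $\log m[x]_n=tS_n\phi(x)-np(t)+o(n)$. Also $\mu[x]_n/m[x]_n$ has a finite positive limit $\mu$-almost everywhere. The Shannon--McMillan--Breiman and Birkhoff theorems give $h(\mu)+t\int\phi\,d\mu=p(t)$, so $\mu=\mu_t$.

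Conversely, suppose that $m$ is not singular with respect to $\mu_t$. Images and preimages of $\mu_t$-null sets are $\mu_t$-null. So the singular part of $m$ is carried by a completely invariant $\mu_t$-null set, and the absolutely continuous part is conformal. The zero set of its density contains its own preimage modulo $\mu_t$, hence is null by ergodicity. We have found a conformal measure equivalent to $\mu_t$, and the claim follows.

Thus $\Pos(\phi)$ is the union over $n$ of the projections of the compact sets of pairs $(t,m)$ such that $|t|\le n$, $m$ is a $(t,\phi)$-conformal probability measure, and $m(A)+\mu_t(\Sigma\setminus A)\ge1/n$ for all clopen sets $A$.
\end{proof}

\begin{rem}\label{rem:interval}
If $\phi$ is weakly cohomologous to $0$, then $\Pos(\phi)$ is an interval. Indeed, for $t\in\Pos(\phi)$ the proof above gives a $(t,\phi)$-conformal measure $e^U\mu_0$, and then $t\phi=U-U\circ\sigma$ almost everywhere. For $\theta\in[0,1]$ the measure $e^{\theta U}\mu_0$ is finite and $(\theta t,\phi)$-conformal.
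\end{rem}

\section{Realising all transient behaviours}\label{sec:main}

We can now state our results.

\begin{teo}\label{thm:main}
Let $p:\R\to\R$ and $T\subset\R$. There exists $\phi\in C(\Sigma)$ with $p_\phi=p$ and $\Tr(\phi)=T$ if and only if $p$ is admissible, $T$ is co-analytic and $0\notin T$.
\end{teo}

\begin{teo}\label{thm:class}
Let $\phi\in C(\Sigma)$ and $\delta>0$. Let $R\subset\R$ be Suslin and let $F$ be $\sigma$-compact, with $0\in F\subset R\cap\Pos(\phi)$. Suppose that no point of $F\setminus\{0\}$ lies in a non-degenerate closed interval on which $p_\phi$ is affine. Then there is a potential $\tilde\phi$, weakly cohomologous to $\phi$, such that
\[
\|\tilde\phi-\phi\|\le\delta,\qquad \Rec(\tilde\phi)=R,\qquad \Pos(\tilde\phi)=F.
\]
Moreover, for $t\notin R$ every $(t,\tilde\phi)$-conformal measure is totally dissipative.
\end{teo}

\begin{coro}\label{cor:holder}
Let $\phi$ be H\"older and not cohomologous to a constant, and let $F,R\subset\R$. There is a potential $\tilde\phi$ weakly cohomologous to $\phi$ with $\Pos(\tilde\phi)=F$ and $\Rec(\tilde\phi)=R$ if and only if $F$ is $\sigma$-compact, $R$ is Suslin and $0\in F\subset R$.
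\end{coro}

The set $F=\{0\}$ satisfies the hypotheses of Theorem~\ref{thm:class} for every $\phi$. So Theorem~\ref{thm:main} follows from Theorems~\ref{thm:HLT} and \ref{thm:class} and Proposition~\ref{prop:suslin}. The corollary follows from Theorem~\ref{thm:class}, Section~\ref{ssec:holder} and Propositions~\ref{prop:suslin} and \ref{prop:fsigma}. Some special cases answer the questions of Section~\ref{sec:def}.
\begin{itemize}
\item The transient set can be the set of irrational numbers, any Cantor set avoiding $0$, or a set which is not Borel. Each of these can accompany any of the pressure functions in \cite[Theorem 6.1]{IT}.
\item The pressure can be real analytic while all conformal measures at all $t\ne0$ are totally dissipative. It can also have a dense set of corners, or be constant on a half-line, while $t\phi$ is recurrent for all $t$. So neither of transience and phase transition implies the other.
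\item A potential can have the same equilibrium states as a given H\"older potential at every $t$, and be transient at every $t\ne0$.
\end{itemize}

The rest of the section proves Theorem~\ref{thm:class}. We will take $\tilde\phi=\phi+\sum_k\partial v_k$, where $v_k$ is large but varies slowly along orbits. The function $v_k$ rewards the presence of a rare word, called a marker, near a position $N_k$. The marker records an approximation to $t$, together with part of a candidate witness for the statement $t\in R$. While the witness makes no progress, the distance between the markers of consecutive levels is forced. The markers then act as a clock, which produces wandering sets. When the witness makes progress, many distances become about equally likely. If this happens infinitely often, we obtain a conservative measure.

Passing to a limit of coboundaries is in the spirit of Anosov and Katok \cite{AK}, and the repetition of blocks is modelled on rank one constructions. Representing supporting lines by families of words is an idea from \cite{KQ}. Christensen and Vaes \cite{CV} study a related realisation problem for group actions, concerning the parameters at which a conformal measure exists at all.

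\subsection{Preparations}
Adding a constant to $\phi$ does not change $t\phi-p_\phi(t)$. So we assume that $\int\phi\,d\mu_0=0$. Then $p=p_\phi\ge\log d$. Put
\[
J_k=\{t:2^{-k}\le|t|\le2^k\},
\]
and write $F$ as an increasing union of compact sets $F_k$, $k\ge1$, containing $0$.

Enumerate as $(K_k,O_k)_{k\ge1}$ the pairs of sets
\[
\{t:2^i\le\dist(t,F_j)\le2^{i+1}\}\subset\{t:2^{i-1}<\dist(t,F_j)<2^{i+2}\},\qquad i\in\Z,\ j\ge1.
\]
The sets $K_k$ are compact and the sets $O_k$ are open. Each $t\notin F$ lies in infinitely many $K_k$, and each $t\in F$ lies in only finitely many $O_k$.

\begin{lema}\label{lem:convex}
For each $k$ there is a strictly convex function $f_k\ge p$, defined on an open interval containing $J_k\cup F_k$, which equals $p$ on $F_k$. It can be chosen so that its supporting lines at any $t\in J_k$ have intercept in $(0,\log d)$ and slope $b$ with $tb>0$.
\end{lema}

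\begin{proof}
Put $f_k=p$ on $F_k$. Let $(u,u')$ be a bounded component of $\R\setminus F_k$, and let $l$ be the chord of $p$ over it. By hypothesis the concave function $l-p$ is not identically zero. So for small $\theta>0$ the function $f_k(t)=l(t)-\theta(t-u)(u'-t)$ lies between $p$ and $l$ there.

Now let $u=\max F_k$ and $\alpha=\max_{\mu\in\M_\sigma}\int\phi\,d\mu$. The slopes of $p$ are at most $\alpha$, and $p(t)\ge\alpha t$. If $p(u)=\alpha u$, then $u\neq0$ and $p$ is affine on $[u,\infty)$, which is excluded. So $p(u)>\alpha u$. For $u<t<u+2^{k+1}$ put $f_k(t)=p(u)+\alpha(t-u)+\theta(t-u)^2$, with $\theta>0$ so small that these tangents have positive intercepts. Proceed symmetrically to the left of $\min F_k$.

The function $f_k$ is continuous. If it were not strictly convex, then $f_k-l$ would have a local maximum at some point $s$, for some affine function $l$. Necessarily $s\in F_k$. Then the convex function $p-l$ also has a local maximum at $s$, so $p$ and $f_k$ are both affine near $s$. By hypothesis this neighbourhood contains no non-zero point of $F_k$. It therefore contains an interval on which $f_k$ is strictly convex, a contradiction.

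Finally, $f_k$ has its minimum $\log d$ at $0$, and the intercepts of its supporting lines strictly decrease as we move away from $0$. This gives the last assertion.
\end{proof}

Write $R$ as the projection of $G=\bigcap_{j\ge0}G_j$, where $G_0=\R\times\{0,1\}^\N$ and the sets $G_j$ are open and decreasing.

\subsection{Labels and markers}\label{ssec:labels}
At level $k\ge1$ we will choose positive numbers $\delta_{k+1},\eta_k$ and positive integers $n_k,D_k,\ell_k,N_k$. We start from $\delta_1=\delta/2$, $n_0=0$ and $N_0=1$, and we require
\begin{equation}\label{eq:growth}
\begin{gathered}
\delta_{k+1}\le\delta_k/2,\qquad \eta_k\le2^{-k-1},\qquad n_k>n_{k-1},\\
D_k\ge6N_{k-1},\qquad N_k\ge2^{k+3}D_k.
\end{gathered}
\end{equation}
Put $\eps_k=2^{-k-3}\delta_k$. We first describe the objects attached to these numbers.

A \emph{label} of level $k$ is a pair $a=(I_a,u_a)$, where $I_a\subset J_k$ is a closed dyadic interval of length $2^{-n_k}$ and $u_a\in\{0,1\}^k$. Let $t_a$ be the midpoint of $I_a$. If $k\ge2$ and $I_a\subset J_{k-1}$, the \emph{parent} of $a$ is the label $a'$ of level $k-1$ such that $I_{a'}\supset I_a$ and $u_{a'}$ is a prefix of $u_a$. The \emph{rank} of $a$ is the largest $j\le k$ with $I_a\times[u_a]\subset G_j$. We call $a$ \emph{accepting} if it has a parent of strictly smaller rank. Put $q_a=2^k$ if $a$ is accepting, and $q_a=1$ otherwise.

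A \emph{chain} is a sequence of labels $(a_k)_{k\ge k_0}$, each the parent of the next. The sets $I_{a_k}\times[u_{a_k}]$ then shrink to a point, the \emph{limit} of the chain. Ranks do not decrease along a chain, and they tend to infinity exactly when the limit lies in $G$. Hence:
\begin{equation}\label{eq:chain}
\text{a chain has infinitely many accepting labels}\iff\text{its limit lies in }G.
\end{equation}

To the labels $a$ of level $k$ we will attach pairwise disjoint sets $M_a$ of words of length $\ell_k$, the \emph{markers} of level $k$. Let $X_{a,j}$ be the indicator function of the set of $x$ with $x_j\cdots x_{j+\ell_k-1}\in M_a$. Such a point has a marker with label $a$ \emph{at position} $j$. Let $r_k(x)\in[0,\infty]$ be the first position of a marker of level $k$ in $x$.

An integer $s$ is \emph{central} for $a$ if
\begin{equation}\label{eq:central}
s=(2j-1)D_k+i\quad\text{with}\quad1\le j\le q_a,\quad|i|\le D_k/2.
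\end{equation}
We define a set $C_{a,s}$ as follows. It is empty if $s$ is not central, or if $j=q_a>1$. In the remaining cases,
\[
C_{a,s}=\{x:|i|<N_{k-1}/2\text{ and }X_{a',N_{k-1}+i}(x)=1\}
\]
if $a$ has a parent $a'$, and $C_{a,s}=\Sigma$ if it has none. We also use the following clopen sets.
\begin{itemize}
\item $A_k$ consists of the points with a marker of level $k$ at some position in $[N_k/4,2N_k]$.
\item For $|s|\le N_k$, the set $U_{a,s}$ consists of the points with a marker with label $a$ at position $N_k+s$, and no marker of level $k$ at any other position in $[0,2N_k]$.
\item $E_k(t)$ is the union of the sets $U_{a,s}\cap C_{a,s}$ over all $s$ and all labels $a$ of level $k$ with $|t-t_a|\le\eta_k$.
\end{itemize}
A point of $E_k(t)$ determines $a$, which we call its label at level $k$.

\begin{prop}\label{prop:step}
One can choose the numbers and markers above, and functions $v_k\in C(\Sigma)$, so that $\|\partial v_k\|\le\delta_k$, and $v_k(x)=0$ unless $x$ has a marker of level $k$ at a position in $(N_k/2,3N_k/2)$. Moreover, writing $V_k=v_1+\dots+v_k$ and $\phi_k=\phi+\partial V_k$, the following hold for all $t\in J_k$ and all $\xi\in C(\Sigma)$ with $\|\xi\|\le2\delta_{k+1}$.
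\begin{enumerate}[(a)]
\item Every $(t,\phi_k+\xi)$-conformal probability measure $m$ satisfies $m(A_k\setminus E_k(t))\le2^{5-k}$.
\item If $x\in E_k(t)$ has an accepting label, then $\sum_{n=D_k}^{3D_k}L^n_{t,\phi_k+\xi}1(x)\ge1/4$.
\item If $a$ has level $k$, $t\in I_a$ and $n\ge6N_k$, then
\[
\sum_{|i|\le n/2}e^{-\eps_{k+1}|i|}L^{n+i}_{t,\phi_k}1\le2^{-k-1}e^{\eps_{k+1}N_k/2}L^n_{t,\phi_k}X_{a,N_k}.
\]
\item If $t\in K_k$, then $L^{3N_k}_{t,\phi_k}\one_{A_k}\ge\frac12L^{3N_k}_{t,\phi_k}1$.
\item If $t\in F_k\setminus O_k$, then every $(t,\phi)$-conformal probability measure $m$ satisfies $\int_{A_k}(1+e^{tV_k})\,dm\le2^{-k}$.
\end{enumerate}
\end{prop}

We first deduce Theorem~\ref{thm:class} from this proposition, which is proved in Sections~\ref{ssec:profile} and \ref{ssec:step}.

\subsection{Recurrence and transience of the limit}\label{ssec:limit}
Let $\tilde\phi=\lim_k\phi_k$. The convergence is uniform, with $\|\tilde\phi-\phi_k\|\le2\delta_{k+1}$. So $\tilde\phi$ is weakly cohomologous to $\phi$ and within $\delta$ of it, and (a) and (b) apply with $\phi_k+\xi=\tilde\phi$.

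Fix $t\ne0$. For all large $k$, every label of level $k$ with $|t-t_a|\le\eta_k$ has a parent. For these $k$ the definitions give $E_k(t)\subset A_{k-1}$. If $x\in E_k(t)\cap E_{k-1}(t)$, then its label at level $k-1$ is the parent of its label at level $k$, and with $j$ as in \eqref{eq:central},
\begin{equation}\label{eq:clock}
r_k(x)-N_k=r_{k-1}(x)-N_{k-1}+(2j-1)D_k.
\end{equation}

\begin{lema}\label{lem:pos}
We have $F\subset\Pos(\tilde\phi)$.
\end{lema}

\begin{proof}
The case $t=0$ is in Proposition~\ref{prop:suslin}. Let $t\in F\setminus\{0\}$, and let $m$ be a conservative $(t,\phi)$-conformal probability measure with an absolutely continuous invariant probability measure. Property (e) applies for all $k$ larger than some $k_0$. So almost every point lies in only finitely many $A_k$, and $V=\lim V_k$ exists and is finite almost everywhere. Considering the last $k\le n$ with $x\in A_k$, we see that for $n\ge k_0$,
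\[
e^{tV_n}\le e^{tV_{k_0}}+\sum_{k>k_0}\one_{A_k}e^{tV_k}\in L^1(m).
\]
Hence the $(t,\phi_n)$-conformal measures $e^{tV_n}m$ converge in norm to $e^{tV}m$. This measure is $(t,\tilde\phi)$-conformal and equivalent to $m$.
\end{proof}

\begin{lema}\label{lem:typical}
Let $t\notin F$ and let $m$ be a $(t,\tilde\phi)$-conformal probability measure. Then $m$-almost every point lies in $E_k(t)$ for all large $k$.
\end{lema}

\begin{proof}
Let $Y_k=\Sigma\setminus\bigcup_{i>k}A_i$. Since $N_{k+1}\ge12N_k$, we can write $Y_k=\sigma^{-3N_k}Y_k'$. For the same reason, both $v_i$ and $v_i\circ\sigma^{3N_k}$ vanish on $Y_k$ when $i>k$. So $S_{3N_k}\tilde\phi=S_{3N_k}\phi_k$ on $Y_k$. For the infinitely many $k$ with $t\in K_k\cap J_k$, property (d) and \eqref{eq:dual} give
\[
m(A_k\cap Y_k)=\int_{Y_k'}L^{3N_k}_{t,\phi_k}\one_{A_k}\,dm\ge\frac12\int_{Y_k'}L^{3N_k}_{t,\phi_k}1\,dm=\frac12m(Y_k).
\]
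The sets $A_k\cap Y_k$ are pairwise disjoint, while the sets $Y_k$ increase. Hence every $Y_k$ is null, and almost every $x$ lies in infinitely many $A_k$.

By (a) and the Borel--Cantelli lemma, for almost every $x$ and all large $k$, if $x\in A_k$ then $x\in E_k(t)\subset A_{k-1}$. The lemma follows by downward induction on $k$.
\end{proof}

\begin{lema}\label{lem:diss}
Let $t\notin F$ and let $m$ be a $(t,\tilde\phi)$-conformal probability measure. Then no $\mu\in\M_\sigma$ is absolutely continuous with respect to $m$. If $t\notin R$, then $m$ is totally dissipative.
\end{lema}

\begin{proof}
Let $\mu\in\M_\sigma$. Since $\{r_k=n+1\}\subset\sigma^{-1}\{r_k=n\}$, we have $\mu(r_k=n)\le1/(n+1)$. On $E_k(t)$ we have $N_k<r_k\le N_k+2^{k+1}D_k$. So $\mu(E_k(t))\le1/4$ by \eqref{eq:growth}, and Lemma~\ref{lem:typical} excludes $\mu\ll m$.

Now let $t\notin R$. For almost every $x$, the labels of $x$ at large levels form a chain whose limit has first coordinate $t$. By \eqref{eq:chain}, only finitely many of them are accepting. So $j=1$ in \eqref{eq:clock} for all large $k$, and the sequence
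\[
r_k(x)-N_k-(D_1+\dots+D_k)
\]
is eventually equal to an integer $\vartheta(x)$. Wherever $\vartheta(x)$ is defined, so is $\vartheta(\sigma x)$, and $\vartheta(\sigma x)=\vartheta(x)-1$. Thus the level sets of $\vartheta$ are wandering, and their union has full measure.
\end{proof}

\begin{lema}\label{lem:rec}
We have $R\subset\Rec(\tilde\phi)$.
\end{lema}

\begin{proof}
Let $t\in R\setminus\{0\}$. Choose a chain $(a_k)$ whose limit lies in $G$ and has first coordinate $t$. For large $n$ put
\[
z_n=\frac{\eps_{n+1}}t\max_{|i|<N_n/2}(N_n/2-|i|)X_{a_n,N_n+i}.
\]
Then $\|\partial z_n\|\le2^n\eps_{n+1}\le\delta_{n+1}$. Let $\nu_n$ be a $(t,\phi_n)$-conformal probability measure. Keeping the term $i=0$ in (c) and integrating, we obtain
\[
\int e^{tz_n}\,d\nu_n\ge e^{\eps_{n+1}N_n/2}\int X_{a_n,N_n}\,d\nu_n\ge2^{n+1}.
\]
So the normalisation $m_n$ of $e^{tz_n}\nu_n$ satisfies $m_n(z_n=0)\le2^{-n-1}$. It is $(t,\phi_n+\partial z_n)$-conformal. Since $\|\phi_n+\partial z_n-\phi_k\|\le2\delta_{k+1}$, property (a) applies to $m_n$ at all large levels $k\le n$.

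Let $\Omega_k$ be the clopen set of points of $E_k(t)$ with label $a_k$. Suppose that $z_n(x)\ne0$ and that $x\notin A_i\setminus E_i(t)$ for $k\le i\le n$. Then $x\in\Omega_n$, and by downward induction $x\in\Omega_k$. Hence $m_n(\Omega_k)\ge1-2^{7-k}$.

A weak$^*$ limit point $m$ of $(m_n)$ is $(t,\tilde\phi)$-conformal and satisfies the same bounds. So $m$-almost every point lies in $\Omega_k$ for all large $k$. Infinitely many $a_k$ are accepting and $D_k\to\infty$. Therefore (b) gives $\sum_nL^n_{t,\tilde\phi}1=\infty$ almost everywhere, and $m$ is conservative by Lemma~\ref{lem:cons}.
\end{proof}

Lemmas~\ref{lem:pos}, \ref{lem:diss} and \ref{lem:rec} together give Theorem~\ref{thm:class}. It remains to prove Proposition~\ref{prop:step}.

\subsection{Spacing the markers}\label{ssec:profile}
Suppose that the levels below $k$ have been constructed. Write $\chi=\phi_{k-1}$, where $\phi_0=\phi$, and put $\eps=\eps_k$ and $N'=N_{k-1}$.

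The labels of level $k$ are not yet known, so we work with all the data that a label could supply. A \emph{type} is a triple $(\tau,a',q)$, where $\tau\in J_k$, $q\in\{1,2^k\}$, and $a'$ is either absent or a label of level $k-1$ with $\tau\in I_{a'}$. Once $D=D_k$ is given, the central integers and the sets $C_{a,s}$ depend only on the type $(t_a,a',q_a)$ of $a$. They make sense for any type, and we denote the sets by $C_s$.

The next lemma provides the part of the reward which depends on the position of the marker.

\begin{lema}\label{lem:profile}
There are an integer $D\ge6N'$ and constants $\eta,C>0$ with the following property. For each type there are functions $H_s\in C(\Sigma)$, $s\in\Z$, such that
\begin{equation}\label{eq:slow}
\|H_s-H_{s-1}\circ\sigma\|\le3\eps,\qquad\big\|H_s+\eps|s|\big\|\le C.
\end{equation}
Moreover, let $t\in J_k$, $|t-\tau|\le\eta$ and $\|\xi\|\le\eta$, and put $\Lambda=L_{t,\chi+\xi}$ and $w_s=e^{tH_s/\tau}$. Then for every $N\ge2^{k+1}D$,
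\begin{equation}\label{eq:bad}
\sum_{|s|\le N}\Lambda^{N+s}(w_s\one_{\Sigma\setminus C_s})\le2^{4-k}\sum_{s\ \mathrm{central}}\Lambda^{N+s}w_s,
\end{equation}
and for every central $s=(2j-1)D+i$ with $j<q$,
\begin{equation}\label{eq:repeat}
\sum_{n=D}^{3D}\Lambda^nw_{s+n}\ge w_s/4.
\end{equation}
\end{lema}

\begin{proof}
All estimates as $D\to\infty$ will be uniform in the type. Write $L=L_{\tau,\chi}$ and $s_j=(2j-1)D$.

\emph{Step 1: definition of $H_s$.} If $a'$ is present and $|i|<N'/2$, put
\[
B_i=-\eps|i|+\eps(N'/2-|i|)X_{a',N'+i}.
\]
Otherwise put $B_i=-\eps|i|$. Then $\|B_i-B_{i-1}\circ\sigma\|\le2\eps$. Define
\[
Z=\sum_{|i|\le D/2}L^{D+i}e^{B_i},\qquad
\Gamma=\sum_{|i|\le D/2}\Big(\frac{e^{B_i}}{L^{D-i}1}\Big)\circ\sigma^{D-i},\qquad g=\log\frac\Gamma Z.
\]
From the identity $L^n(g_1\cdot(g_2\circ\sigma^n))=g_2L^ng_1$ we obtain
\begin{equation}\label{eq:Gamma}
L^{2D}\Gamma=Z,\qquad L^{D-i}\Gamma\ge e^{B_i}\quad\text{for }|i|\le D/2.
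\end{equation}
By \eqref{eq:subexp}, each term of $Z$ and of $\Gamma$ is at most $e^{o(D)}$, and the terms with $i=0$ are at least $e^{-o(D)}$. So $\|g\|=o(D)$.

Given $s\in\Z$, let $s_j$ be a nearest point of $\{s_1,\dots,s_q\}$ and put $\varrho(s)=|s-s_j|$. Define
\[
H_s=B_{s-s_j}+\sum_{\substack{1\le n<q\\2nD<s}}\min\Big\{1,\frac{2(s-2nD)}D\Big\}\;g\circ\sigma^{s-2nD}.
\]
If there are two nearest points, then both give $B_{s-s_j}=-\eps D$. In passing from $H_s$ to $H_{s-1}\circ\sigma$, at most one coefficient in the sum changes, and by at most $2/D$. This gives the first bound in \eqref{eq:slow} when $D$ is large. The second follows from
\begin{equation}\label{eq:rho}
\|H_s+\eps\varrho(s)\|\le\eps N'+2^k\|g\|=o(D).
\end{equation}

\emph{Step 2: central $s$, when $t=\tau$ and $\xi=0$.} Put $Q_0=1$ and $Q_j=e^g\cdot(Q_{j-1}\circ\sigma^{2D})$. For $1\le j\le q$ and $|i|\le D/2$ we have
\[
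e^{H_{s_j+i}}=e^{B_i}\cdot(Q_{j-1}\circ\sigma^{D+i}),\qquad ZQ_j=\Gamma\cdot(Q_{j-1}\circ\sigma^{2D}).
\]
By \eqref{eq:Gamma}, $L^{2D}(ZQ_j)=ZQ_{j-1}$. Thus all values of $j$ carry the same weight:
\begin{equation}\label{eq:equal}
\sum_{|i|\le D/2}L^{s_j+i}e^{H_{s_j+i}}=L^{2(j-1)D}(ZQ_{j-1})=Z.
\end{equation}
If $j<q$ and $|i|\le D/2$, the inequality in \eqref{eq:Gamma} gives
\begin{equation}\label{eq:dom}
\sum_{|i'|\le D/2}L^{2D+i'-i}e^{H_{s_{j+1}+i'}}=L^{D-i}(ZQ_j)\ge e^{H_{s_j+i}}.
\end{equation}

Suppose that $a'$ is present. Let $b_i$ be the indicator function of the set where $B_i=-\eps|i|$. This set is $\Sigma\setminus C_{s_j+i}$, unless $j=q>1$. Property (c) at level $k-1$, with $n=D$, gives
\[
\sum_{|i|\le D/2}L^{D+i}(b_ie^{B_i})\le\sum_{|i|\le D/2}e^{-\eps|i|}L^{D+i}1\le2^{-k}L^De^{B_0}\le2^{-k}Z.
\]
Multiplying by $Q_{j-1}$ and applying $L^{2(j-1)D}$, we get
\begin{equation}\label{eq:mis}
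\sum_{|i|\le D/2}L^{s_j+i}(b_ie^{H_{s_j+i}})\le2^{-k}Z.
\end{equation}

\emph{Step 3: non-central $s$.} Assume that $\eta\le\min\{2^{-k-1},4^{-k-1}\eps/8\}$. Then $1/2\le t/\tau\le2$. If $s\ge-N$ is not central, then $\varrho(s)>D/2$ and $n:=|s-D|\le2^{k+2}\varrho(s)$. By \eqref{eq:conj} and \eqref{eq:subexp} we have $\Lambda^n1=e^{\pm2^k(\Delta_n(\chi)+n\eta)}$, so
\[
\Lambda^{N+s}1\le\exp\big(\eps\varrho(s)/8+o(\varrho(s))\big)\,\Lambda^{N+D}1.
\]
Also $w_D\ge1$, and $w_s\le\exp(-\eps\varrho(s)/2+o(D))$ by \eqref{eq:rho}. Each value of $\varrho$ is taken at most $2^{k+1}$ times. We can therefore fix $D$ so large that
\begin{equation}\label{eq:off}
\sum_{\substack{|s|\le N\\ s\text{ not central}}}\Lambda^{N+s}w_s\le2^{k+1}\sum_{n>D/2}e^{-\eps n/4}\,\Lambda^{N+D}w_D\le2^{-k}\Lambda^{N+D}w_D.
\end{equation}

\emph{Step 4: choice of $\eta$.} Since $D$ is now fixed, we can make $\eta$ so small that
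\[
\tfrac12L^n(e^{H_s}g_1)\le\Lambda^n(w_sg_1)\le2L^n(e^{H_s}g_1)
\]
for all $g_1\ge0$ and $0\le n,s\le2^{k+1}D$. Then \eqref{eq:dom} implies \eqref{eq:repeat}. By \eqref{eq:equal} and \eqref{eq:mis},
\[
\sum_{s\text{ central}}\Lambda^sw_s\ge\frac{qZ}2,\qquad
\sum_{s\text{ central}}\Lambda^s(w_s\one_{\Sigma\setminus C_s})\le2^{2-k}qZ.
\]
In the second sum we have allowed $2Z=2^{1-k}qZ$ for the terms with $j=q>1$. Applying $\Lambda^N$ and adding \eqref{eq:off} gives \eqref{eq:bad}.
\end{proof}

\subsection{The inductive step}\label{ssec:step}
We now construct level $k$ and complete the proof of Proposition~\ref{prop:step}. The choices are made in the following order.

\begin{enumerate}[(1)]
\item Take $D_k=D$ and $\eta_k=\eta$ from Lemma~\ref{lem:profile}. Decrease $\eta$ so that $\eta\le2^{-k-1}$ and the $\eta$-neighbourhood of $K_k$ lies in $O_k$.
\item By Lemma~\ref{lem:convex} and compactness, there are $c,b^*>0$ such that every supporting line of $f_k$ at a point $\tau\in J_k$ has the following properties. Its intercept lies in $[2c,\log d-2c]$. Its slope has absolute value in $[c,b^*]$. It lies at least $c$ below $f_k$ at each $t\in J_k$ with $|t-\tau|\ge\eta/2$.
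\item Choose an integer $\lambda>2^{k+1}b^*/\eps$. Then put
\[
\delta_{k+1}=\min\Big\{\frac{\delta_k}2,\frac\eta2,\frac c{2^{k+6}\lambda}\Big\},\qquad\gamma=\frac18\min\{c,\eps_{k+1}\}.
\]
\item Choose $n_k>n_{k-1}$ with $2^{-n_k}\le\eta/2$, so large that for each label $a$ the supporting lines of $f_k$ at $t_a$ are within $\gamma/2$ of $f_k$ on $I_a$.
\item Finally, $\ell_k=\ell$ will be large, and $N_k=N=\lambda\ell$.
\end{enumerate}
From now on $o(\ell)$ and $o(1)$ refer to $\ell\to\infty$ with (1)--(4) fixed, uniformly in $t\in J_k$, in $\xi$ and on $\Sigma$. The number of labels does not depend on $\ell$.

For each label $a$, fix a supporting line $t\mapsto c_a^0+b_at$ of $f_k$ at $t_a$. Put $c_a=c_a^0+\gamma$ if $I_a$ meets $K_k$, and $c_a=c_a^0-\gamma$ otherwise. Then $c\le c_a\le\log d-c$. For $t\in J_k$ write
\[
\Pi_a=c_a+b_at-p(t),\qquad\kappa=f_k(t)-p(t)\ge0.
\]
Our choices give
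\begin{equation}\label{eq:profit}
\begin{aligned}
&\Pi_a\le\kappa+\gamma&&\text{always},\\
&\Pi_a\le\kappa+\gamma-c&&\text{if }|t-t_a|\ge\eta/2,\\
&\Pi_a\ge\kappa-2\gamma&&\text{if }t\in I_a,\\
&\Pi_a\ge\gamma/2&&\text{if }t\in I_a\cap K_k,\\
&\Pi_a\le-\gamma&&\text{if }t\in F_k\setminus O_k.
\end{aligned}
\end{equation}
For the last line, note that $\kappa=0$ there, and that $|t-t_a|\ge\eta/2$ whenever $I_a$ meets $K_k$.

\medskip
\emph{The markers.} Let $h=\lceil\sqrt\ell\,\rceil$. Consider the words of length $\ell$ of the form $1^h2u2$, where $u$ does not contain $1^h$. Two occurrences of such words at different positions cannot overlap. The proportion of words $u$ containing $1^h$ is at most $\ell d^{-h}$, which tends to $0$. Since $\int\chi\,d\mu_0=0$, the ergodic theorem shows that there are $d^{\ell-o(\ell)}$ words of this form on whose cylinders $|S_\ell\chi|=o(\ell)$. Among these we choose pairwise disjoint sets $M_a$ with $\lceil e^{c_a\ell}\rceil$ elements. As $p\ge\log d$,
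\begin{equation}\label{eq:marker}
L^\ell_{t,\chi}X_{a,0}=e^{(c_a-p(t))\ell+o(\ell)}\le e^{-c\ell+o(\ell)}.
\end{equation}

\medskip
\emph{The function $v_k$.} Let $H^a_s$ be the functions of Lemma~\ref{lem:profile} for the type of $a$, and put $\Theta_{a,s}=b_a\ell+H^a_s/t_a$. Define
\[
v_k=v=\max\Big\{0,\max_{t_a>0,\ |s|\le N}X_{a,N+s}\Theta_{a,s}\Big\}+\min\Big\{0,\min_{t_a<0,\ |s|\le N}X_{a,N+s}\Theta_{a,s}\Big\}.
\]
This function is continuous. We have $2^{-k}c\le t_ab_a\le2^kb^*$. So by \eqref{eq:slow} and the choice of $\lambda$, for large $\ell$,
\begin{equation}\label{eq:sign}
t_a\Theta_{a,s}<0\quad\text{if }|s|\ge N/2,\qquad t_a\Theta_{a,s}>0\quad\text{if }0\le s\le2^{k+2}D.
\end{equation}
Thus only markers at positions in $(N/2,3N/2)$ contribute to $v$, and $v=\Theta_{a,s}$ on $U_{a,s}$ if $s$ is central or zero. A marker at position $N+s$ in $x$ is a marker at position $N+s-1$ in $\sigma x$. Hence, by \eqref{eq:slow}, each of the two terms of $v$ changes by at most $3\cdot2^k\eps$ from $x$ to $\sigma x$. So $\|\partial v\|\le\delta_k$.

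\medskip
\emph{Estimates.} Fix $t\in J_k$ and $\|\xi\|\le2\delta_{k+1}$, and let $\Lambda=L_{t,\chi+\xi}$. For labels with $tt_a>0$ put $W_{a,s}=X_{a,N+s}e^{t\Theta_{a,s}}$. Then
\begin{equation}\label{eq:upper}
e^{tv}\le1+\sum_{tt_a>0}\ \sum_{|s|\le N}W_{a,s}.
\end{equation}
We claim that for these labels and $|s|\le N$,
\begin{equation}\label{eq:crude}
\begin{aligned}
\Lambda^{3N}\one_{A_k}&\le e^{-c\ell+\E},&\qquad\Lambda^{3N}(W_{a,s}\one_{\Sigma\setminus U_{a,s}})&\le e^{(\Pi_a-c)\ell+\E},\\
\Lambda^{3N}W_{a,s}&\le e^{\Pi_a\ell+\E},&\Lambda^{3N}(e^{tv}\one_{U_{a,0}})&\ge e^{\Pi_a\ell-\E},
\end{aligned}
\end{equation}
where $\E=3\cdot2^kN\|\xi\|+o(\ell)\le c\ell/8+o(\ell)$.

By \eqref{eq:conj} it is enough to treat $\xi=0$. Split a word of length $3N$ into the specified markers and the stretches around them. Each stretch contributes a factor $e^{o(\ell)}$ by \eqref{eq:subexp}, and each marker contributes the factor in \eqref{eq:marker}. So for $0\le j\le2N$ we have $\Lambda^{3N}X_{a,j}=e^{(c_a-p(t))\ell+o(\ell)}$. Markers do not overlap, so requiring a second marker at a position in $[0,2N]$ multiplies this by at most $e^{-c\ell+o(\ell)}$. Sums over labels and positions are absorbed in $e^{o(\ell)}$. Lastly, \eqref{eq:slow} gives $t\Theta_{a,s}\le tb_a\ell+4^kC$ and $t\Theta_{a,0}\ge tb_a\ell-4^kC$. This proves \eqref{eq:crude}.

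\begin{proof}[Proof of Proposition~\ref{prop:step}]
We check that (a)--(e) hold when $\ell$ is large.

(a) The measure $m'=e^{-tv}m$ satisfies $\Lambda^*m'=m'$. Choose a label $a$ with $t\in I_a$. Since $m(U_{a,0})\le1$, the lower bounds in \eqref{eq:profit} and \eqref{eq:crude} give $m'(\Sigma)\le e^{-(\kappa-2\gamma)\ell+\E}$.

Call a label \emph{near} if $|t-t_a|\le\eta$. Near labels satisfy $tt_a>0$. Consider the three quantities
\[
m'(A_k),\qquad\sum_{\substack{tt_a>0\\a\text{ not near}}}\sum_s\int W_{a,s}\,dm',\qquad\sum_{tt_a>0}\sum_s\int_{\Sigma\setminus U_{a,s}}W_{a,s}\,dm'.
\]
By \eqref{eq:profit} and \eqref{eq:crude}, each is at most
\begin{equation}\label{eq:small}
m'(\Sigma)\,e^{(\kappa+\gamma-c)\ell+\E+o(\ell)}\le e^{(3\gamma-c)\ell+2\E+o(\ell)}\le e^{-3c\ell/8+o(\ell)}.
\end{equation}
So \eqref{eq:upper} yields
\[
m(A_k\setminus E_k(t))\le o(1)+\sum_{a\text{ near}}\ \sum_{|s|\le N}\int_{\Sigma\setminus C_{a,s}}W_{a,s}\,dm'.
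\]
For a near label $a$ put $w_s=e^{tH_s^a/t_a}$. By \eqref{eq:dual}, for any Borel set $S$,
\[
\int_SW_{a,s}\,dm'=e^{tb_a\ell}\int X_{a,0}\,\Lambda^{N+s}(w_s\one_S)\,dm'.
\]
We can therefore apply \eqref{eq:bad}, and obtain
\[
m(A_k\setminus E_k(t))\le o(1)+2^{4-k}\sum_{a\text{ near}}\ \sum_{s\text{ central}}\int W_{a,s}\,dm'.
\]
For central $s$ we have $\int_{U_{a,s}}W_{a,s}\,dm'=m(U_{a,s})$, and the sets $U_{a,s}$ are disjoint. By \eqref{eq:small}, the last double sum is at most $1+o(1)$. This proves (a).

(b) Let $x\in U_{a,s}\cap C_{a,s}$, where $a$ is near and accepting. Then $j<q_a$ in \eqref{eq:central}. Suppose that $\sigma^ny=x$ with $D\le n\le3D$. The only marker of level $k$ in $y$ at a position in $(N/2,3N/2)$ is the one at $N+s+n$. So $v(y)=\Theta_{a,s+n}(y)$ by \eqref{eq:sign}. By \eqref{eq:conj},
\[
L^n_{t,\phi_k+\xi}1(x)=\frac{\Lambda^nw_{s+n}(x)}{w_s(x)},
\]
and (b) follows from \eqref{eq:repeat}.

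In the remaining parts $\xi=0$, so $\Lambda=L_{t,\chi}$ and $\E=o(\ell)$.

(c) Let $t\in I_a$. By \eqref{eq:profit}, \eqref{eq:upper} and \eqref{eq:crude},
\[
\Lambda^{3N}e^{tv}\le e^{(\kappa+\gamma)\ell+o(\ell)},\qquad\Lambda^{3N}(e^{tv}X_{a,N})\ge e^{(\kappa-2\gamma)\ell-o(\ell)}.
\]
If $n\ge6N$ and $|i|\le n/2$, then $\Lambda^{n+i-3N}1\le e^{2^k\Delta_{|i|}(\chi)}\Lambda^{n-3N}1$ by \eqref{eq:subexp}. Hence, by \eqref{eq:conj},
\[
L^{n+i}_{t,\phi_k}1\le\exp\big(3\gamma\ell+2^k\Delta_{|i|}(\chi)+o(\ell)\big)\,L^n_{t,\phi_k}X_{a,N},
\]
uniformly in $n$ and $i$. The series $\sum_{i\in\Z}\exp(-\eps_{k+1}|i|+2^k\Delta_{|i|}(\chi))$ converges, and its sum does not depend on $\ell$. Since $3\gamma\ell\le3\eps_{k+1}N/8$, property (c) follows.

(d) Choose $a$ with $t\in I_a$. Since $v=0$ outside $A_k$ and $U_{a,0}\subset A_k$,
\[
\Lambda^{3N}(e^{tv}\one_{\Sigma\setminus A_k})\le e^{o(\ell)},\qquad\Lambda^{3N}(e^{tv}\one_{A_k})\ge e^{\gamma\ell/2-o(\ell)}.
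\]
Now use \eqref{eq:conj}.

(e) The measure $m'=e^{tV_{k-1}}m$ satisfies $\Lambda^*m'=m'$, and $\|V_{k-1}\|$ does not depend on $\ell$. By \eqref{eq:upper}, \eqref{eq:crude} and the last line of \eqref{eq:profit},
\[
\int_{A_k}(1+e^{tV_k})\,dm=\int_{A_k}(e^{-tV_{k-1}}+e^{tv})\,dm'\le e^{-\gamma\ell+o(\ell)}.
\]

Taking $\ell$ large enough for all of the above, and for \eqref{eq:growth}, completes the induction.
\end{proof}

\begin{rem}
If the conformal probability measure is unique at each $t$, then it depends continuously on $t$, and the proof of Proposition~\ref{prop:suslin} shows that $\Rec(\phi)$ is a $G_\delta$ set. So to obtain, say, $\Rec(\phi)=\mathbb Q$, several conformal measures must coexist at some parameters. In the construction they are supplied by the words $u_a$.
\end{rem}

\begin{rem}
Unlike recurrence, positive recurrence is not independent of the pressure. By Remark~\ref{rem:interval}, Theorem~\ref{thm:class} would fail for $\phi=0$ and $F=\{0,1\}$, so its hypothesis on affine intervals cannot simply be removed. We have not classified the sets $\Pos(\phi)$ for arbitrary continuous potentials. In particular, we do not know whether they must be $\sigma$-compact outside the setting of Proposition~\ref{prop:fsigma}.
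\end{rem}

\end{document}
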